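\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\bd}{\mathbf d}

\begin{document}

\title{Which prime gaps recur along arbitrarily long arithmetic progressions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 2010 Pintz \cite{Pin1} asked whether the twin primes contain arbitrarily long arithmetic progressions. The same can be asked with any other gap in place of $2$, including gaps that grow with the primes. Write $p'$ for the prime after $p$ and $\log_j$ for the $j$-fold logarithm. Three theorems form the background.

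\begin{oldtheorem}[Green and Tao \cite{GT}]
For every $r$ there is an $r$-term arithmetic progression of primes.
\end{oldtheorem}

\begin{oldtheorem}[Pintz \cite{Pin1,Pin2}, building on \cite{GPY,Zha}]
For some fixed $d$ the primes $p$ with $p'=p+d$ contain arbitrarily long arithmetic progressions. The integers that occur infinitely often as $p'-p$ have positive lower density.
\end{oldtheorem}

\begin{oldtheorem}[OpenAI \cite{OAI1}; see {\cite[Section 1]{Fre}}]
The largest gap between consecutive primes up to $X$ is $\gg Y(X)$, where
\begin{equation}
Y(X)=\frac{\log X\,(\log_2X)^2\log_4X}{(\log_3X)^2}.
\end{equation}
\end{oldtheorem}

Theorem B gives exact values of gaps, and progressions, but only for fixed gaps. Theorem C gives the longest gaps known, but says nothing about their values or their recurrence. We prove unconditionally that both conclusions of Theorem B hold, for the same gaps, at every scale up to that of Theorem C. All progressions below have non-zero difference.

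\begin{theorem}\label{th:1}
There is an absolute constant $c_0>0$ with the following property. For every $r\ge3$ there are $c,y_0>0$ such that, if $X$ is large and
\[
y_0\le y\le c\,Y(X),
\]
then for at least $c_0y$ integers $d\le y$ there is an $r$-term arithmetic progression of primes $p\in(X,3X]$, each satisfying $p'=p+d$.
\end{theorem}

The proportion $c_0$ does not depend on $r$. Even without the progressions, the theorem shows that the prime gaps below $X$ take $\gg Y(X)$ \emph{different values}. Neither this bound nor the range of $y$ can be improved in order of magnitude without improving Theorem C.

Long gaps have been combined with the Maynard--Tao sieve before, by Banks, Freiberg and Maynard \cite{BFM}, Pintz \cite{Pin3}, Baker and Freiberg \cite{BF}, and Ford, Maynard and Tao \cite{FMT}. Those papers treat limit points of normalized gaps and chains of long gaps. They reach at most the scale of \cite{FGKMT}, which is shorter than $Y(X)$ by a factor $\log_2X/\log_3X$.

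We do not settle the question of \cite{Pin1}: the proof identifies no individual $d$. Nor do we produce gaps longer than those of Theorem C. That theorem is not used below, although the idea behind it is.

\section{The methods of Erd\H{o}s--Rankin, Maynard--Tao and Green--Tao}

The proof of Theorem B places the primes in question, with positive relative density, inside the almost prime translates of a fixed tuple. Three things change at the scale $Y(X)$.

1) The Erd\H{o}s--Rankin construction \cite{Ran} leaves about $\log X$ positions of the interval uncovered. All but boundedly many of them must be made composite by a sieve weight, so the sieve has dimension about $\log X$.

2) Primes must be counted against this weight, in one residue class to a modulus that is a power of $X$. A saving of a power of $\log X$, as in the Bombieri--Vinogradov theorem, is too small for this.

3) The sieve supplies only $X^{1-c}$ suitable integers. A set of this size need not contain progressions, so we need a pseudorandom majorant that involves all the uncovered positions. Growing tuples were already pointed out as a difficulty for the linear forms condition in \cite[Section 10]{Pin1}.

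\section{The principal idea of the proof}

A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime. We construct a single non-negative weight on the translates of an interval. It favours primes at the points of a given admissible set, suppresses them at all other points, and is itself pseudorandom. There are four steps.

\smallskip
Step 1. Congruences remove most of the interval while sparing the given set.

\smallskip
Step 2. We build the weight in a model where all divisibility conditions are independent. One comparison lemma transfers mean squares from this model to the integers, to the primes, and to systems of linear forms.

\smallskip
Step 3. We count primes. Since the weight is non-negative, none of its coefficients with respect to Dirichlet characters exceeds its mean. Gallagher's prime number theorem therefore applies with no loss from the dimension.

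\smallskip
Step 4. We apply the relative Szemer\'edi theorem.

\smallskip
The outcome describes all the primes in an interval of length $cY(X)$.

\begin{theorem}\label{th:2}
There is an absolute constant $c_1\in(0,1/2]$ with the following property. Given $K,m\ge1$ and $r\ge3$, there are $k\ge1$ and $c>0$ such that the following holds for all large $X$, with $y=\lfloor cY(X)\rfloor$.

Let $\cH\subseteq[1,y]$ be an admissible set, partitioned into sets $\cH_1,\dots,\cH_K$ of size $k$. Then there are a subset $\cH'\subseteq\cH$ and an $r$-term arithmetic progression of integers $n\in(X,2X]$ such that

{\rm(i)} $|\cH'\cap\cH_j|\ge m$ for at least $c_1K$ values of $j$;

{\rm(ii)} $\{1\le i\le y:\ n+i\text{ is prime}\}=\cH'$ for every $n$ in the progression.
\end{theorem}

\begin{remark}
The idea of removing the uncovered positions by means of larger primes, chosen through a translate instead of by covering, is that of \cite{OAI1}; see also \cite{OAI2}. We claim no priority for the function $f^-$ that does this in Section \ref{sec:8}. The function $f^+$ there is a form of the Maynard--Tao weight \cite{May}. Second moments for the parts of a tuple were introduced in \cite{BFM} and sharpened in \cite{Pin3,Mer}, with much better constants than ours. What we add is a way to use these devices together, for an arbitrary tuple, inside a pseudorandom measure.
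\end{remark}

\section{Further results about prescribed gaps}

\begin{defn}
A vector $(d_1,\dots,d_m)$ is \emph{$(r,X)$-recurrent} if there is an $r$-term arithmetic progression of primes in $(X,3X]$ such that the $m$ consecutive prime gaps following each term are $d_1,\dots,d_m$, in this order.
\end{defn}

Theorem \ref{th:1} concerns $m=1$. Progressions of fixed patterns with larger $m$ were found in \cite{Pin4}. The next theorem allows the patterns to grow.

\begin{theorem}\label{th:3}
Given $m\ge1$ and $r\ge3$ there are $c,C>0$ such that, for all large $X$, the following hold.

{\rm(i)} If $C\le y\le cY(X)$, then at least $cy^m$ vectors in $[1,y]^m$ are $(r,X)$-recurrent.

{\rm(ii)} For every positive integer $D\le cY(X)$ there are positive integers $t_1,\dots,t_m\le C$ such that $(t_1D,\dots,t_mD)$ is $(r,X)$-recurrent.
\end{theorem}

Part (i) contains the existence of $m$ consecutive gaps that are all $\gg_m Y(X)$.

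We can also look for a progression inside the interval. The narrowest $q$-term progressions of primes known have difference $O((\log X)^{q2^{q-3}+\varepsilon})$, by work of Shao \cite{Sha}. If a bounded error is allowed, the difference can have any order of magnitude up to $Y(X)$, and the surrounding primes can be confined as well.

\begin{theorem}\label{th:4}
Given $q\ge3$ and $m\ge1$ there are $c,C>0$ such that the following holds for all large $X$. For every integer $D$ with $C<D\le cY(X)$ there are integers $n\in(X,3X]$ and $1\le t\le C$ such that

{\rm(i)} each interval $[n+itD,\ n+itD+C]$, $0\le i<q$, contains at least $m$ primes;

{\rm(ii)} every prime within $cY(X)$ of $n$ lies in $[n+jD,\ n+jD+C]$ for some integer $j$ with $|j|\le C$.
\end{theorem}

\section{Preparation for Step 1. Notation}

We quote two results. A star denotes summation over primitive characters.

\begin{lemma}[Gallagher]\label{lem:gal}
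There is an absolute $\eta\in(0,1)$ such that for every large $X$ there is a prime $B$ with the following property. If $(U,U+V]\subseteq(X,3X]$ and $X/2\le V\le X$, then
\[
\sum_{\substack{q\le X^\eta\\ B\nmid q}}\ \sideset{}{^*}\sum_{\chi\bmod q}
\Big|\sum_{U<p\le U+V}\chi(p)\log p-\mathbf 1_{q=1}V\Big|\le\frac V2 .
\]
\end{lemma}

This is \cite[Theorem 7]{Gal} with $Q=X^\eta$, where the bound is $O(V\exp(-c'/\eta))$ for an absolute $c'>0$. We take $B$ to divide the modulus of the exceptional character, if there is one.

\begin{lemma}[Conlon, Fox and Zhao \cite{CFZ}]\label{lem:cfz}
Fix $r\ge3$ and $\delta>0$, and let $N\to\infty$ through integers coprime to $(r-1)!$. Consider the $r2^{r-1}$ forms
\begin{equation}\label{eq:forms}
\sum_{\substack{1\le i\le r\\ i\ne j}}(i-j)x_i^{(\omega_i)}
\qquad\big(1\le j\le r,\ \ \omega_i\in\{0,1\}\text{ for }i\neq j\big)
\end{equation}
in the $2r$ variables $x_i^{(0)},x_i^{(1)}$. Let $\nu:\Z_N\to[0,\infty)$, and suppose that for every subfamily $\Psi$ of these forms the mean of $\prod_{\psi\in\Psi}\nu(\psi(\mathbf x))$ over $\Z_N^{2r}$ is $1+o(1)$. If $0\le f\le\nu$ and $f$ has mean at least $\delta$, then
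\[
\frac1{N^2}\sum_{u,v\in\Z_N}f(u)f(u+v)\cdots f(u+(r-1)v)\ge c(r,\delta)-o(1),
\]
where $c(r,\delta)>0$.
\end{lemma}

Fix $K,m,r$, and put
\begin{gather*}
s=r2^{r-1},\qquad \theta=\frac{\eta}{100s},\qquad R=X^\theta,\qquad L=\log_2X,\\
x=\frac\theta2\log X,\qquad W=\prod_{p\le x,\ p\ne B}p,\qquad w=(\log X)^3 .
\end{gather*}
The constant $k$ will be chosen large in terms of $K,m,r$, then $c$ small, and finally $X$ large. Thus $W\le R$, $W/\varphi(W)\asymp L$, and $x<y<w$. All estimates are uniform in $\cH$.

Let $\cP$ be the set of primes in $(w,X^{1/2}]$ other than $B$. Let $\cD$ be the set of squarefree products of primes in $\cP$, including $1$.

\section{The execution of Step 1}

\begin{lemma}\label{lem:cover}
Let $0<\delta<1$. If $c$ is small in terms of $\delta$ and $Kk$, there is a class $a\bmod W$ such that
\[
I=\{1\le i\le y:\ (a+i,W)=1\}
\]
contains $\cH$ and has at most $\delta\log X$ elements.
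\end{lemma}

\begin{proof}
In this proof implied constants may depend on $Kk$, but not on $c$. Put $\ell=\log L$ and $z=\exp(L\log\ell/(3\ell))$.

For $p\mid W$ with $p>z$, take $a\equiv0\pmod p$ if $p$ divides no element of $\cH$. For all other $p\mid W$, choose $-a\bmod p$ independently and uniformly among the classes missed by $\cH$. Then $\cH\subseteq I$.

An element of $I$ is of one of three kinds: it is $z$-smooth, or it is divisible by one of the $O(L)$ primes $p>z$ dividing $B\prod_{h\in\cH}h$, or it lies in
\[
\mathcal A=\{vq\le y:\ q>x\text{ prime}\}.
\]
We have $u=\log y/\log z\sim3\ell/\log\ell$. By the usual estimate for smooth numbers \cite{CEP}, there are $y\,u^{-(1+o(1))u}=yL^{-3+o(1)}$ integers of the first kind. There are $O(Ly/z)$ of the second kind. Both quantities are $o(\log X)$, since $y\le L^2\log X$.

Let $i\in\mathcal A\setminus\cH$. A prime $p\le z$, $p\ne B$, that divides none of the numbers $i-h$ removes $i$ with probability at least $1/p$. So $i$ survives with probability
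\begin{equation}\label{eq:surv}
\ll\frac1{\log z}\prod_{h\in\cH}\frac{|i-h|}{\varphi(|i-h|)}
\le\frac1{\log z}\sum_{h\in\cH}\ \sum_{d\mid i-h}\gamma(d).
\end{equation}
Here $\gamma$ is defined by $(n/\varphi(n))^{Kk}=\sum_{d\mid n}\gamma(d)$, and $0\le\gamma(d)\ll d^{-9/10}$.

We sum the inner sum over $i$, for a fixed $h$. The terms with $L^2<d\le y$ contribute $\ll\sum_{d>L^2}\gamma(d)y/d\ll y/L$. Now let $d\le L^2$ and $v\le y/x$, and put $g=(v,d)$. The congruence $vq\equiv h\pmod d$ confines $q$ to at most one class modulo $d/g$. By the Brun--Titchmarsh inequality there are $\ll y/(v\varphi(d/g)L)$ such primes $q\in(x,y/v]$. Hence
\[
\#\{i\in\mathcal A:\ i\equiv h\ (\mathrm{mod}\ d)\}
\ll\frac{y\ell}{L}\sum_{g\mid d}\frac1{g\,\varphi(d/g)}\ll\frac{y\ell}{L}\,d^{-9/10}.
\]
Since $\sum\gamma(d)d^{-9/10}$ converges, \eqref{eq:surv} shows that the expected number of survivors in $\mathcal A\setminus\cH$ is
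\[
\ll\frac{y\ell}{L\log z}\ll\frac{y\ell^2}{L^2\log\ell}\le c\log X .
\]
Some choice of $a$ does at least as well as the expectation.
\end{proof}

We fix such an $a$ and write $\kappa=|I|$. The value of $\delta$ is given in Section \ref{sec:8}. Since $y<w$, the elements of $I$ are distinct modulo every $p\in\cP$.

\section{The execution of Step 2. An independent model}

Let $\xi_{p,i}$ $(p\in\cP,\ i\in I)$ be independent variables, equal to $1$ with probability $1/p$ and to $0$ otherwise. They model the events $p\mid n+i$. Write $\|\cdot\|$ for the $L^2$ norm in this model. Put
\[
e_{p,i}=\begin{cases}(p-1)^{-1/2}&\text{if }\xi_{p,i}=0,\\ -(p-1)^{1/2}&\text{if }\xi_{p,i}=1,\end{cases}
\qquad e_{d,i}=\prod_{p\mid d}e_{p,i}\quad(d\in\cD).
\]
Each $e_{p,i}$ has mean $0$ and norm $1$. Every real function $G$ of the variables therefore has an orthonormal expansion
\[
G=\sum_{\bd\in\cD^I}\widehat G(\bd)\prod_{i\in I}e_{d_i,i}.
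\]
We say that $G$ has \emph{level} $Q$ if $\widehat G(\bd)=0$ whenever $\prod d_i>Q$. We write $G^{(i)}$ for the result of setting $\xi_{p,i}=0$ for all $p$. This replaces $e_{d,i}$ by $\varphi(d)^{-1/2}$.

Let $A\ge1$ be an absolute constant, specified in Section \ref{sec:8}.

\begin{defn}
The function $G$ is \emph{$M$-tame} if for every $(b_i)\in\cD^I$,
\[
\sum_{\bd:\ b_i\mid d_i\text{ for all }i}\widehat G(\bd)^2\le M^2\prod_{i\in I}\ \prod_{p\mid b_i}\frac{A}{p-1}.
\]
\end{defn}

An $M$-tame function has $\|G\|\le M$. Tameness is preserved when coefficients are decreased in absolute value. The product of an $M$-tame and an $M'$-tame function of disjoint sets of coordinates $i$ is $MM'$-tame.

\begin{lemma}\label{lem:comp}
Let $s'\le s$ and $I_1,\dots,I_{s'}\subseteq I$. For each $p\in\cP$ let $(\xi_{p,i}^{j})_{j\le s',\,i\in I_j}$ be a random array of zeros and ones, the arrays for different $p$ being independent. Suppose that in each array

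{\rm(a)} every entry equals $1$ with probability $1/p+O(p^{-2})$;

{\rm(b)} any two entries both equal $1$ with probability $O(p^{-2})$;

{\rm(c)} at most $s$ entries equal $1$.

\noindent
If $G_j$ is an $M_j$-tame function of the variables $\xi^j_{p,i}$ $(p\in\cP,\ i\in I_j)$, then
\[
\E\prod_{j\le s'}G_j^2=\prod_{j\le s'}\|G_j\|^2+o\Big(\prod_{j\le s'}M_j^2\Big).
\]
\end{lemma}

\begin{proof}
Identify an array with the set $\sigma$ of its entries equal to $1$. Let $\mu_p$ be its law, and let $\mu_p^0$ be the law for which the entries are independent with mean $1/p$. Put $A_1=(1+\sqrt A)^2$. We claim that
\begin{equation}\label{eq:eps}
\varepsilon_p:=\sum_\sigma|\mu_p(\sigma)-\mu^0_p(\sigma)|\,A_1^{|\sigma|}\ll_s\frac{\kappa^2}{p^2}.
\end{equation}
The sets with $|\sigma|\ge2$ have weighted mass $O_s(\kappa^2/p^2)$ under $\mu_p$, by (b) and (c). Under $\mu^0_p$ their weighted mass is at most $\sum_{n\ge2}(A_1s\kappa/p)^n$. Each singleton has mass $1/p+O_s(\kappa/p^2)$ under both laws. The empty set is then handled by comparing total masses. This proves \eqref{eq:eps}.

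Next let $G$ be $M$-tame, and let $T$ be a set of pairs $(p,i)$. Write
\[
G=\sum_{U\subseteq T}G_U\prod_{(p,i)\in U}e_{p,i},
\]
where no $G_U$ involves a variable indexed by $T$. Tameness gives $\|G_U\|^2\le M^2\prod_{(p,i)\in U}A/(p-1)$. If the variables indexed by $T$ are set equal to $1$, the resulting function therefore has norm at most $M(1+\sqrt A)^{|T|}$.

Now let $S\subseteq\cP$, and prescribe all $\xi_{p,i}$ with $p\in S$, those equal to $1$ being the ones indexed by $T$. In the independent model the prescribed zeros have probability at least $\prod_{p\in S}(1-1/p)^\kappa\ge2^{-|S|}$. So the conditional mean of $G^2$ is at most
\begin{equation}\label{eq:cond}
2^{|S|}A_1^{|T|}M^2 .
\end{equation}

Finally, expand
\[
\prod_{p\in\cP}\mu_p=\sum_{S\subseteq\cP}\ \prod_{p\in S}(\mu_p-\mu_p^0)\prod_{p\notin S}\mu_p^0
\]
and integrate $\prod_jG_j^2$. The term $S=\emptyset$ gives $\prod_j\|G_j\|^2$. In any other term, fix the arrays at the primes of $S$. The remaining integral factors over $j$, and \eqref{eq:cond} applies to each factor. These terms therefore contribute at most
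\[
\Big(\prod_{p\in\cP}(1+2^s\varepsilon_p)-1\Big)\prod_jM_j^2
\]
in absolute value. By \eqref{eq:eps}, $\sum_p\varepsilon_p\ll_s\kappa^2/w=o(1)$.
\end{proof}

\section{How to choose the weight? Completion of Step 2}\label{sec:8}

In this section and the next, the constants implied by $O$, $\ll$ and $\asymp$ are absolute. Sums over $d$ run through $\cD$. For $w\le D\le X^{1/2}$,
\begin{equation}\label{eq:T}
T(D):=\sum_{d\le D}\frac1{\varphi(d)}\asymp\frac{\log D}{L}.
\end{equation}
The upper bound follows from Mertens' theorem. The lower bound follows from the classical inequality $\sum_{n\le D,\,(n,q)=1}\mu^2(n)/\varphi(n)\ge(\varphi(q)/q)\log D$ with $q=B\prod_{p\le w}p$.

Let $w\le D_1<D_2\le X^{1/2}$, and suppose that $J=\log(\log D_2/\log D_1)$ exceeds a large absolute constant. Partial summation in \eqref{eq:T} gives
\begin{gather}
S_1:=\sum_{D_1<d\le D_2}\frac1{\varphi(d)\log d}\asymp\frac JL,\label{eq:S1}\\
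\sum_{d\le D_2}\frac1{\varphi(d)\max(\log d,\log D_1)^2}\ll\frac1{L\log D_1}.\label{eq:S2}
\end{gather}
For real $t$ with $t^2\le L\log D_1$, define a function of the coordinate $i$ by
\[
f_i=\sum_d\lambda(d)e_{d,i}
=\frac1\rho\Big(1+t\sum_{D_1<d\le D_2}\frac{e_{d,i}}{\sqrt{\varphi(d)}\,\log d}\Big),
\]
where $\rho>0$ is chosen to make $\|f_i\|=1$. By \eqref{eq:S2} we have $1\le\rho\ll1$ and, with an absolute $A_0\ge1$,
\begin{equation}\label{eq:div}
\sum_{d:\ b\mid d}\lambda(d)^2\le\frac{A_0}{\varphi(b)}\qquad(b\in\cD,\ b>1).
\end{equation}
Moreover
\begin{equation}\label{eq:mean}
\sum_d\lambda(d)^2\log d\le t^2S_1,\qquad f_i^{(i)}=\frac{1+tS_1}{\rho}.
\end{equation}
We take $A=3A_0$, so that each $f_i$ is $1$-tame. Two choices of the parameters are used.

\smallskip
\emph{The function $f^-$, for $i\in I\setminus\cH$.} Take $D_1=w$ and $D_2=\exp(\sqrt{\log X})$. Then $J\sim L/2$, so $S_1\asymp1$. Take $t=-1/S_1$. With an absolute $C_1\ge1$, the coefficients satisfy
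\begin{equation}\label{eq:minus}
\sum_d\frac{\lambda^-(d)}{\sqrt{\varphi(d)}}=0,\qquad
\sum_d\frac{|\lambda^-(d)|}{\sqrt{\varphi(d)}}\le2,\qquad
\sum_d\lambda^-(d)^2\log d\le C_1 .
\end{equation}
In Lemma \ref{lem:cover} we take $\delta=\theta/(4C_1)$, so that
\begin{equation}\label{eq:budget}
C_1\kappa\le\tfrac14\log R .
\end{equation}

\emph{The function $f^+$, for $h\in\cH$.} Take $D_2=R^{1/2}$, $\log D_1=e^{-J}\log D_2$ and $t=(L\log D_1)^{1/2}$. The coefficients $\lambda^+(d)$ are non-negative. By \eqref{eq:S1} and \eqref{eq:mean}, $\sum_d\lambda^+(d)^2\log d\le C_2Je^{-J}\log R$ with an absolute $C_2$. Define $J>1$ by
\begin{equation}\label{eq:J}
Kk\,C_2Je^{-J}=\tfrac14 .
\end{equation}
Then $J\to\infty$ as $k\to\infty$. Put $\alpha=(1+tS_1)^2/\rho^2$. We have $\alpha\asymp J^2(\log D_1)/L$, and hence
\begin{equation}\label{eq:varpi}
\varpi:=\frac{\alpha L}{\log X}\asymp\theta J^2e^{-J}\asymp\frac{\theta J}{Kk}.
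\end{equation}

Let $[G]_R$ denote the part of the expansion of $G$ with $\prod d_i\le R$. Our weight is $F^2$, where
\[
F=F_-F_+,\qquad F_-=\Big[\prod_{i\in I\setminus\cH}f_i^-\Big]_R,\qquad F_+=\Big[\prod_{h\in\cH}f_h^+\Big]_R .
\]
The function $F$ has level $R^2$.

\begin{lemma}\label{lem:weight}
Let $h,h'\in\cH$ be distinct, and let $i\in I\setminus\cH$.

{\rm(a)} $F$ is $1$-tame and $\|F\|^2\ge1/4$.

{\rm(b)} $F^{(h)}$ is $\sqrt\alpha$-tame and $\|F^{(h)}\|^2\ge\alpha/4$.

{\rm(c)} $F^{(h)(h')}$ is $\alpha$-tame.

{\rm(d)} $F^{(i)}$ is $M$-tame with $M^2=12\exp(-\frac\theta2\sqrt{\log X})$.
\end{lemma}

\begin{proof}
The squares of the coefficients of $\prod f_i^\pm$ form a probability distribution in which the $d_i$ are independent. By \eqref{eq:budget} and \eqref{eq:J}, the mean of $\sum\log d_i$ is at most $\frac14\log R$ for either product. By Markov's inequality, $\prod d_i\le R^{1/2}$ with probability at least $1/2$. The same holds if a coordinate is omitted. Thus $\|F_\pm\|^2\ge1/2$, and (a) follows.

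The coefficient of $F_+^{(h)}$ at $(d_j)_{j\ne h}$ lies between $0$ and $\sqrt\alpha\prod_{j\ne h}\lambda^+(d_j)$. It equals the upper bound when $\prod_{j\ne h}d_j\le R^{1/2}$, because $\lambda^+$ is supported on $d\le R^{1/2}$. This gives (b). Applying the upper bound in two coordinates gives (c).

For (d), let $D_2=\exp(\sqrt{\log X})$ and $\tau=1/\log D_2$. By \eqref{eq:minus}, the coefficient of $F_-^{(i)}$ at $(d_j)_{j\ne i}$ vanishes if $\prod_{j\ne i}d_j\le R/D_2$. It is always at most $2\prod_{j\ne i}|\lambda^-(d_j)|$ in absolute value. So its square is at most
\[
4\Big(\frac{D_2}{R}\Big)^\tau\prod_{j\ne i}\lambda^-(d_j)^2d_j^\tau
\le12R^{-\tau}\prod_{j\ne i}\lambda^-(d_j)^2d_j^\tau .
\]
For $d\le D_2$ we have $d^\tau\le1+2\tau\log d\le3$. By \eqref{eq:minus} and \eqref{eq:div},
\[
\sum_d\lambda^-(d)^2d^\tau\le\exp(2C_1\tau),\qquad
\sum_{d:\ b\mid d}\lambda^-(d)^2d^\tau\le\frac A{\varphi(b)}\quad(b>1).
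\]
Hence $F_-^{(i)}$ is tame with $M^2=12R^{-\tau}\exp(2C_1\kappa\tau)$. By \eqref{eq:budget} this is at most $12R^{-\tau/2}$, which is the stated value.
\end{proof}

\section{How do we get consecutive primes? The execution of Step 3}

Choose an integer $N$ coprime to $(r-1)!$ with $X/W-(r-1)!\le N\le X/W$, and put
\[
\cN=\{X<n\le X+WN:\ n\equiv a\ (\mathrm{mod}\ W)\}=\{n_0+Wu:\ 0\le u<N\}.
\]
For an integer $n$, let $G(n)$ be the value of $G$ at $\xi_{p,i}=\mathbf 1_{p\mid n+i}$.

Suppose that $G$ has level $Q$. An integer $q$ with all prime factors in $\cP$ can be written as $\prod_{i\in I}d_i$ in at most $\kappa^{\Omega(q)}\le q$ ways. So the expansion of $G$ has at most $Q^2$ terms. Each is bounded by $\|G\|Q^{1/2}$ and has a period in $\cD$ not exceeding $Q$. Consequently
\begin{equation}\label{eq:per}
\begin{gathered}
G(n)^2\text{ is a sum of periodic functions with periods in }\cD\cap[1,Q^2],\\
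\text{whose supremum norms add up to at most }\|G\|^2Q^6 .
\end{gathered}
\end{equation}

Let $\E_0$ denote the mean when $n$ is uniformly distributed modulo $\prod_{p\in\cP}p$. Let $\E_h$ denote the same mean, conditioned on $n+h$ being coprime to this product. Lemma \ref{lem:comp} with $s'=1$ applies to $\E_0$. It also applies to $\E_h$, for functions of the coordinates in $I\setminus\{h\}$. Indeed each entry equals $1$ with probability $1/p$ or $1/(p-1)$ respectively, and no prime of $\cP$ divides two of the $n+i$.

Since $W$ is coprime to all elements of $\cD$, \eqref{eq:per} gives
\begin{equation}\label{eq:int}
\sum_{n\in\cN}G(n)^2=N\,\E_0G^2+O(\|G\|^2Q^8).
\end{equation}
For primes we have the following substitute.

\begin{lemma}\label{lem:primes}
Let $h\in\cH$, and let $G$ be a function of the coordinates in $I\setminus\{h\}$, of level $X^{\eta/3}$. Then
\[
\sum_{\substack{n\in\cN\\ n+h\ \mathrm{prime}}}G(n)^2\asymp\frac{NL}{\log X}\,\E_hG^2 .
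\]
\end{lemma}

\begin{proof}
Let $\Pi=W\prod_{p\in\cP}p$. On the reduced classes $v\bmod\Pi$, expand
\[
\mathbf 1_{v\equiv a+h\ (\mathrm{mod}\ W)}\,G(v-h)^2=\sum_{\chi\bmod\Pi}c_\chi\chi(v).
\]
Since $(a+h,W)=1$, the principal coefficient is $c_{\chi_0}=\E_hG^2/\varphi(W)$. The left side is non-negative, so $|c_\chi|\le c_{\chi_0}$ for every $\chi$.

By \eqref{eq:per}, $c_\chi=0$ unless the conductor of $\chi$ is at most $WX^{2\eta/3}\le X^\eta$. No conductor is divisible by $B$, and every prime exceeding $X$ is coprime to $\Pi$. Multiply by $\log v$ and sum over the primes $v\in(X+h,X+h+WN]$. By Lemma \ref{lem:gal} the result lies between $\frac12c_{\chi_0}WN$ and $\frac32c_{\chi_0}WN$. The lemma follows from $W/\varphi(W)\asymp L$.
\end{proof}

By \eqref{eq:int} and Lemmas \ref{lem:comp} and \ref{lem:weight}(a),
\begin{equation}\label{eq:mass}
\sum_{n\in\cN}F(n)^2=(\|F\|^2+o(1))N\asymp N .
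\end{equation}
Choose $n\in\cN$ at random, with probability $\Prob$ proportional to $F(n)^2$. If $n+i$ is prime, then no prime of $\cP$ divides it, so $F(n)=F^{(i)}(n)$. We use this in three ways.

First let $i\in I\setminus\cH$. By \eqref{eq:int} and Lemmas \ref{lem:comp} and \ref{lem:weight}(d),
\[
\Prob(n+i\text{ prime})\ll\frac1N\sum_{n\in\cN}F^{(i)}(n)^2\ll\exp\big(-\tfrac\theta2\sqrt{\log X}\big).
\]
There are at most $\log X$ such $i$. For $i\in[1,y]\setminus I$, the number $n+i$ has a factor in common with $W$ and is composite. Therefore
\begin{equation}\label{eq:none}
\Prob\big(n+i\text{ is prime for some }i\in[1,y]\setminus\cH\big)=o(1).
\end{equation}

Second, Lemmas \ref{lem:comp}, \ref{lem:weight}(b) and \ref{lem:primes} give
\begin{equation}\label{eq:one}
\Prob(n+h\text{ prime})\asymp\varpi\qquad(h\in\cH).
\end{equation}

Third, let $h,h'\in\cH$ be distinct. Consider Selberg's weight in the coordinate $h'$,
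\[
\beta=\frac1{T(X^{\eta/4})}\sum_{d\le X^{\eta/4}}\frac{e_{d,h'}}{\sqrt{\varphi(d)}} .
\]
It satisfies $\beta^{(h')}=1$ and $\|\beta\|^2=1/T(X^{\eta/4})\ll L/\log X$. It is $\|\beta\|$-tame, because $\sum_{d\le D,\ b\mid d}1/\varphi(d)\le T(D)/\varphi(b)$.

By Lemma \ref{lem:weight}(c), the function $G=\beta F^{(h)(h')}$ is $\alpha\|\beta\|$-tame. It has level $X^{\eta/4}R^2\le X^{\eta/3}$, and $G(n)=F(n)$ when $n+h$ and $n+h'$ are both prime. Lemmas \ref{lem:comp} and \ref{lem:primes} now give
\begin{equation}\label{eq:two}
\Prob(n+h\text{ and }n+h'\text{ prime})\ll\frac L{\log X}\,\alpha^2\|\beta\|^2\ll\varpi^2 .
\end{equation}
The level of $\beta$ does not depend on $r$. This is why $c_0$ and $c_1$ are absolute.

Let $Z_j$ be the number of primes in $n+\cH_j$. By \eqref{eq:varpi} and \eqref{eq:one}, $\E Z_j\asymp k\varpi\asymp\theta J/K$. We fix $k$ so large that $\E Z_j\ge2m$. Then \eqref{eq:two} gives $\E Z_j^2\ll(\E Z_j)^2$, and by the Paley--Zygmund inequality
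\[
\Prob(Z_j\ge m)\ge\frac{(\E Z_j)^2}{4\,\E Z_j^2}\ge2c_1
\]
for an absolute $c_1\in(0,1/2]$.

The proportion of indices $j$ with $Z_j\ge m$ thus has mean at least $2c_1$. So it is at least $c_1$ with probability at least $c_1$. We combine this with \eqref{eq:none} and apply the pigeonhole principle to the $2^{Kk}$ subsets of $\cH$. We obtain a set $\cH'$ satisfying Theorem \ref{th:2}(i) such that
\begin{equation}\label{eq:good}
\Prob\big(\{1\le i\le y:\ n+i\text{ prime}\}=\cH'\big)\ge c_12^{-Kk-1}.
\end{equation}

\section{Application of the method of Green and Tao. Proof of Theorem \ref{th:2}}

Identify $\Z_N$ with $\{0,\dots,N-1\}$, and set
\[
\nu(u)=F(n_0+Wu)^2/\|F\|^2 .
\]
By \eqref{eq:per}, $0\le\nu\le R^{12}$.

\begin{lemma}\label{lem:lfc}
The function $\nu$ satisfies the hypothesis of Lemma \ref{lem:cfz}.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_{s'}$ be distinct forms from \eqref{eq:forms}. Cut $\{0,\dots,N-1\}^{2r}$ into cubes of side $\lfloor\sqrt N\rfloor$. Discard the incomplete cubes, and those on which some $\lfloor\psi_j(\mathbf x)/N\rfloor$ is not constant. This removes a proportion $O_r(N^{-1/2})$ of the points, and they contribute $O_r(R^{12s}N^{-1/2})$ to the mean.

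On a remaining cube, the representative of $\psi_j(\mathbf x)$ is $\psi_j(\mathbf x)+b_j$ with $b_j$ constant. By \eqref{eq:per}, the product
\[
\prod_{j\le s'}F\big(n_0+W(\psi_j(\mathbf x)+b_j)\big)^2
\]
is a sum of functions that are periodic in each variable, with periods at most $R^{4s}$. Their supremum norms add up to at most $R^{12s}$. So its mean over the cube differs by $O_r(R^{16s}N^{-1/2})$ from its mean when $\mathbf x$ is uniform modulo $\prod_{p\in\cP}p$. Both errors are $o(1)$, because $R^{16s}\le X^{0.16}$ and $N\ge X^{0.98}$.

To evaluate the last mean, let $\xi^j_{p,i}$ be the indicator of
\[
p\mid n_0+W(\psi_j(\mathbf x)+b_j)+i .
\]
These arrays are independent for different $p$. Since $p>r$ and $p\nmid W$, each entry equals $1$ with probability $1/p$. For a given $j$ at most one entry equals $1$. Distinct forms involve different sets of variables, so any two are linearly independent modulo $p$. Two entries with different $j$ therefore both equal $1$ with probability $p^{-2}$.

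Lemma \ref{lem:comp} shows that the mean is $\|F\|^{2s'}+o(1)$, uniformly in the $b_j$. Since $\|F\|^2\ge1/4$, the lemma follows.
\end{proof}

Divide $\{0,\dots,N-1\}$ into three intervals, each of length less than $N/2$. By \eqref{eq:mass} and \eqref{eq:good}, one of them contains a set $\mathcal U$ with two properties. Every $n=n_0+Wu$ with $u\in\mathcal U$ satisfies the equality in Theorem \ref{th:2}(ii), and $f=\nu\mathbf 1_{\mathcal U}$ has mean at least $c_12^{-Kk-3}$.

Apply Lemma \ref{lem:cfz} to $f$. The terms with $v=0$ contribute at most $R^{12r}/N=o(1)$. So $\mathcal U$ contains an $r$-term progression in $\Z_N$ with non-zero difference. Its successive differences, taken as integers, lie in $(-N/2,N/2)$ and are congruent modulo $N$, so they are equal. The corresponding integers $n$ form the required progression. This proves Theorem \ref{th:2}. \qed

\section{The density of the recurrent gaps. Proofs of Theorems \ref{th:1}, \ref{th:3} and \ref{th:4}}

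By Theorem \ref{th:2}(ii), the differences between any run of successive elements of $\cH'$ form an $(r,X)$-recurrent vector.

\begin{proof}[Proof of Theorem \ref{th:1}]
Take $K=\lceil2/c_1\rceil$ and $m=1$, and let $k,c$ be given by Theorem \ref{th:2}. Put $P=\prod_{p\le Kk}p$, and suppose that $P\le y\le cY(X)$. Let
\[
\mathcal V=\{1\le v\le y:\ (v,P)=1\},\qquad\text{so that}\quad|\mathcal V|\ge\frac{y\varphi(P)}{2P}.
\]
Every subset of $\mathcal V$ of size $Kk$ is admissible. Join two elements of $\mathcal V$ if their difference is \emph{not} $(r,X)$-recurrent.

This graph contains no complete $K$-partite graph with parts of size $k$. If it did, we could apply Theorem \ref{th:2} to these parts. The set $\cH'$ would meet at least two of them, so two successive elements of $\cH'$ would lie in different parts. Their difference would be recurrent, a contradiction.

By the Erd\H{o}s--Stone theorem \cite{ES}, the graph has at most $(1-\frac1{K-1}+o(1))|\mathcal V|^2/2$ edges as $|\mathcal V|\to\infty$. Let $g(d)$ be the number of pairs in $\mathcal V$ with difference $d$. For $y\ge y_0(r)$ we obtain
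\begin{equation}\label{eq:pairs}
\sum_{d\text{ recurrent}}g(d)\ge\frac{|\mathcal V|^2}{2K}.
\end{equation}
On the other hand, $g(d)\le(2y/P)\prod_{p\mid P}(p-2+\mathbf 1_{p\mid d})$. Summing over at most $2y/P$ complete periods,
\begin{align*}
\sum_{d\le y}g(d)^2&\le8y^3\prod_{p\mid P}\frac{(p-1)(p-2)^2+(p-1)^2}{p^3}\\
&=8y^3\Big(\frac{\varphi(P)}P\Big)^4\prod_{p\mid P}\Big(1+\frac1{(p-1)^3}\Big)\ll\frac{|\mathcal V|^4}{y},
\end{align*}
with an absolute constant. By \eqref{eq:pairs} and Cauchy's inequality there are $\gg y/K^2$ recurrent $d\le y$. Since $K$ is absolute, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Use Theorem \ref{th:2} with $K=1$ and with $m+1$ in place of $m$. Put $P=\prod_{p\le k}p$. Any $k$ multiples of $P$ form an admissible set. Part (ii) follows by taking $\cH=\{PD,2PD,\dots,kPD\}$ and reducing $c$.

For (i), let $\mathcal V$ be the set of the $M=\lfloor y/P\rfloor$ positive multiples of $P$ up to $y$. Every $k$-subset of $\mathcal V$ contains an $(m+1)$-subset whose vector of successive differences is recurrent. By double counting, at least $\binom M{m+1}/\binom k{m+1}$ subsets of size $m+1$ have this property. A given vector comes from at most $M$ subsets. So there are $\gg_{m,r}y^m$ recurrent vectors once $y\ge kP$.
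\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
By Szemer\'edi's theorem \cite{Sze}, there is a $K$ such that every subset of $\{1,\dots,K\}$ with at least $c_1K$ elements contains a $q$-term progression. Take $k$ and $y$ from Theorem \ref{th:2}, with $r=3$. Put $P=\prod_{p\le Kk}p$, $C=\max(K,kP)$ and $u_0=\lfloor y/2\rfloor$. Choose the present constant $c$ so that $(K+1)cY(X)\le y/8$.

For $1\le j\le K$, let $\cH_j$ consist of the $k$ multiples of $P$ in $[u_0+jD,\ u_0+jD+kP)$. These sets are disjoint, and their union is admissible and lies in $[1,y]$.

Let $n'$ be a term of the progression given by Theorem \ref{th:2}. The indices $j$ with $|\cH'\cap\cH_j|\ge m$ contain a progression $j_0+it$, $0\le i<q$. Then $n=n'+u_0+j_0D$ satisfies (i). Every integer within $cY(X)$ of $n$ lies in $n'+[1,y]$, so (ii) follows from Theorem \ref{th:2}(ii).
\end{proof}

\section{Further problems}

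One expects every even $d\le Y(X)$ to be $(r,X)$-recurrent when $X$ is large in terms of $r$. The case $d=2$ would answer the question of \cite{Pin1}. Our argument cannot prescribe which parts $\cH_j$ receive primes, and so it does not even give almost all even $d$.

Erd\H{o}s asked for arbitrarily long arithmetic progressions of consecutive primes. Theorem \ref{th:4} falls short of this in two ways. The primes are located only up to a bounded error, and further primes may lie between the chosen ones.

The range $cY(X)$ in Theorem \ref{th:1} shrinks rapidly as $r$ grows, partly because the level $R$ must accommodate $r2^{r-1}$ linear forms. It would be interesting to know whether $c$ can be taken independent of $r$, as $c_0$ is.

\end{document}
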